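\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sm}{\mathsf m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

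\title{A short proof of the local law for random block Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Yin proved a local law with a sharp diffusive profile, and deduced
delocalization of bulk eigenvectors, for the block Anderson, Anderson orbital and
Wegner orbital models in dimensions $d\ge7$. We give a short, self-contained proof
of their theorem that treats the three models together. It also covers $d=6$ and
reaches the spectral scale $N^{-1+\e}$.

We remove a small Gaussian component from the potential and integrate by parts
once in that component. This shows that the squared Green's function is
approximately harmonic for a random walk built from the Green's function at a
coarser spectral scale. The resulting mean-value inequality, applied a bounded
number of times, gives the theorem. No graphical expansion, sum zero property,
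or hierarchy of resolvent loops is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Anderson model \cite{And} describes a quantum particle in a random potential.
In dimensions $d\ge3$, its bulk states should pass from localized to extended as
the disorder weakens. Random block Schr\"odinger operators have the same geometry,
but carry an independent $W^d\times W^d$ random matrix in place of each value of
the potential. For weak hopping, localization of the orbital models was proved in
\cite{PSSS}. Yang and Yin \cite{YY} established the delocalized phase of three
such models when $d\ge7$ and $W$ is an arbitrarily small power of the system
size. Their central result is a local law that bounds $|G_{xy}|^2$ by the Green's
function of a random walk. Its proof extends the $T$-expansions of
\cite{BandI,BandII,BandIII} to these models. It uses graphs of arbitrarily high
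order and two cancellations, self-energy and coupling renormalization.

A different approach, through the dynamics of a hierarchy of resolvent loops, was
introduced in \cite{YauYin} and developed in \cite{DYYY2,TYY}. The work closest
to the present result is \cite{DYYY3}. It treats the two orbital models for all
$d\ge3$, in an essentially optimal range of couplings, by combining the loop
hierarchy with high-order graphical expansions. Lai and Yang \cite{LY} closed the
dynamics for two-dimensional band matrices using loops of order at most two, and
left $d\ge3$ to future work. For weak disorder, Black, Drogin and Hern\'andez
\cite{BDH} and Fu \cite{Fu} obtained diffusion up to certain polynomial time
scales from Gaussian concentration, without diagrams. The preprint \cite{OAI}
announces absolutely continuous spectrum for the scalar Anderson model.

We give a new proof of the local law of \cite{YY} that uses none of these
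results. Besides It\^o calculus and elementary probability, it takes from the
literature only two classical Gaussian inequalities, stated in Lemma
\ref{lem:gauss}.

\subsection{The model}

Let $L=nW$, where $n,W\ge3$ are odd, and put $N=L^d$ and $K=W^d$. Divide the
torus $\Z_L^d$ into cubes of side $W$, one of them centered at the origin. These
\emph{blocks} are indexed by $\T=\Z_n^d$, and $[x]$ is the block containing $x$.
On both tori $|\cdot|$ is the periodic $\ell^1$-distance to the origin. For
$a\in\T$ we write $\langle a\rangle=|a|+1$, and $\cB(a,r)$ is the closed ball of
radius $r$ about $a$.

\begin{definition}\label{def:model}
Let $V$ be block diagonal, with independent GUE blocks whose entries have variance
$K^{-1}$. Set $H=\lambda\Psi+V$, where $\Psi$ is one of the following.
\begin{itemize}
\item[(BA)] Block Anderson model: $\Psi$ is the adjacency matrix of $\Z_L^d$.
\item[(AO)] Anderson orbital model: $\Psi$ is the adjacency matrix of $\T$
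tensored with the $K\times K$ identity.
\item[(WO)] Wegner orbital model: $\Psi$ is Hermitian and independent of $V$. Up
to this symmetry its entries are independent centered complex Gaussians, with
$\E|\Psi_{xy}|^2=K^{-1}\mathbf 1(|[x]-[y]|=1)$.
\end{itemize}
Put $\beta=W/\lambda^2$ for BA, and $\beta=\lambda^{-2}$ for AO and WO.
\end{definition}

We write $H=H_0+Y$ with $H_0=\E H$. The variance matrix is
$S_{xy}=\E|Y_{xy}|^2=K^{-1}\fs([x]-[y])$. Here $\fs(a)=\mathbf 1_{a=0}$ for BA
and AO, and $\fs(a)=\mathbf 1_{a=0}+\lambda^2\mathbf 1_{|a|=1}$ for WO. Let
$\varsigma=\sum_a\fs(a)$. In each model the law of $H$ is invariant under block
translations and under permutations and reflections of the coordinates.

\subsection{Overview of the main results}

Theorem \ref{thm:main} below contains the local law \cite[Theorem 2.2]{YY} for
all three models and under the same hypotheses. Corollary \ref{cor:deloc}
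contains the delocalization statement \cite[Corollary 2.3]{YY}. We also allow
$d=6$ and smaller spectral scales; in view of \cite{DYYY3}, we claim no novelty
for these wider ranges in the two orbital models. The separate theorems of
\cite{YY} on quantum unique ergodicity and on the self-energy expansion of
$\E T_{xy}$ are not treated here.

We now fix notation. The symbols $\lesssim$ and $\asymp$ hide constants
independent of $W$, $L$, $\lambda$ and $z$. For matrices, $\|\cdot\|$ is the
operator norm, $\|\cdot\|_p$ the Schatten norm and $\|\cdot\|_{\max}$ the largest
modulus of an entry. We write $\zeta\prec\Phi$, or $\zeta=O_\prec(\Phi)$, if for
all fixed $\tau,D>0$ and large $W$ we have
$\mathbb P(|\zeta|>W^\tau\Phi)\le W^{-D}$, uniformly in all parameters. A quantity
is \emph{negligible} if it is $O_\prec(W^{-D})$ for every $D$. Union bounds over
polynomially many indices are taken without comment. All our random variables
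have polynomially bounded $L^p$ norms. Thus, for deterministic $\Phi\ge W^{-C}$,
the bound $\zeta\prec\Phi$ is equivalent to $\|\zeta\|_{L^p}\prec\Phi$ for every
fixed $p$.

Let $P_a$ be the projection onto block $a$. We identify a function $F$ on $\T$
with the matrix $\sum_aF(a)P_a$, and define two such functions by
\[
\cS[A](a)=K^{-1}\tr(P_aA),\qquad \cS_Y[A]=\fs*\cS[A].
\]
For $z=E+\ii\eta$ with $\eta>0$, let $G=(H-z)^{-1}$. Our main objects are the
\emph{intensities}
\[
I_y(a)=\|P_aG\be_y\|^2,\qquad I_y(F)=\sum_aF(a)I_y(a),\qquad
\sT=K^{-1}\max_{y,a}I_y(a).
\]
For $\cA\subset\T$ we write $I_y(\cA)=I_y(\mathbf 1_{\cA})$. Ward's identity
$G^*G=GG^*=\eta^{-1}\im G$ and the inequality $\|\cdot\|\le\|\cdot\|_2$ give
\begin{equation}\label{ward}
I_y(\T)=\frac{\im G_{yy}}\eta,\qquad
\|P_aGP_b\|_2^2\le K^2\sT,\qquad
\|GP_a\|^2=\frac{\|P_a(\im G)P_a\|}{\eta}\le\frac{K\sT^{1/2}}\eta .
\end{equation}

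\subsection{A renormalized \texorpdfstring{$T$}{T}-equation}

The usual $T$-equation \cite{EKYY} expands $G$ around its deterministic limit. It
says that $I_y$ is almost harmonic for a walk with short steps. This walk must be
run for about $\eta^{-1}$ steps, so the equation has to be known to an accuracy
of order $\eta$. That is the reason for the high-order expansions.

We expand instead around a random resolvent $G'$. It is obtained by removing a
fraction $\sigma\ge\eta$ of the variance of $V$ and adding a multiple of $\sigma$
to $\eta$. One integration by parts in the removed variables gives, away from
the source $y$,
\[
I_y(F)\approx\vartheta\, I_y(\mu*F),\qquad \vartheta\le1,
\]
where $\vartheta\mu(a)\approx\sigma K^{-1}\E\|P_aG'P_0\|_2^2$. The walk $\mu$ has
steps of length $\rho=(\beta\sigma)^{-1/2}$. Two features make this equation
sufficient.

First, its error is $W^{-c}$ times the intensity \emph{near the support of $F$}.
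We can therefore run the walk for a small power of $W$ steps. This bounds the
average of $I_y$ on a ball of radius $\rho$ by its average on a ball of radius
$W^{c'}\rho$, plus a source term. A bounded number of such comparisons leads from
a single block to the largest scale, where Ward's identity gives the right bound.

Second, we never compute $\mu$. It is symmetric because the model is, and the
\emph{upper} bound on $G'$ supplied by the induction forces it to spread out.
Since we do not track the diffusion constant, no cancellation has to be exhibited.

Several ingredients are borrowed. The shift of the spectral parameter and the
It\^o computation in Lemma \ref{lem:iso} come from the method of characteristics
\cite{SW,YauYin}. Gaussian concentration is combined with a random walk reading
of the $T$-equation in \cite{BDH}, and Schatten norms of resolvent blocks are
central to \cite{LY}. The convergent sum in Lemma \ref{lem:kernel} is the
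triangle diagram of percolation theory \cite{AN}. Renewing the reference walk at
each scale is familiar from random walks in random environments \cite{BK}, and
comparing averages on nested balls from regularity theory in homogenization
\cite{AL}. Lemmas \ref{lem:sce} and \ref{lem:cont} are versions of standard steps
in proofs of local laws; see \cite{BGK}.

\medskip\noindent{\bf Organization of the remaining text.}
Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects
the tools. Section \ref{sec:proof} derives the local law from three lemmas and the
$T$-equation. The $T$-equation is proved in Section \ref{sec:T}, and the three
lemmas in Section \ref{sec:cont}. Appendix \ref{app} contains two deterministic
computations.

\section{Main results}\label{sec:main}

Let $m=m(z)$ be the unique solution with $\im m>0$ of
\[
m=N^{-1}\tr M,\qquad M=(H_0-z-\varsigma m)^{-1}.
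\]
It is holomorphic in $z$, and $M_{xx}=m$ by symmetry. This is the matrix $M$ of
\cite[Definition 2.1]{YY}. We write $m_{sc}$ for the Stieltjes transform of the
semicircle law, and set
\[
T_{xy}=\sum_vS_{xv}|G_{vy}|^2,\qquad B_{xy}=\frac{\beta}{W^2(|x-y|+W)^{d-2}}.
\]

\begin{theorem}[Local law]\label{thm:main}
Fix $d\ge6$, $\kappa,\delta,\fd\in(0,1)$ and $\xi>0$. Consider any model in
Definition \ref{def:model} with
\begin{equation}\label{hyp}
W\ge L^\delta,\qquad \lambda\le W^{-\xi},\qquad \beta^2\le W^{d-\fd}.
\end{equation}
For all $\tau,D>0$ and large $L$, the following holds with probability at least
$1-L^{-D}$. For all $x,y\in\Z_L^d$, $|E|\le2-\kappa$ and $W^\fd/N\le\eta\le1$,
\begin{equation}\label{locallaw}
T_{xy}\le W^\tau\Big(B_{xy}+\frac1{N\eta}\Big),\qquad
|G_{xy}-M_{xy}|\le W^\tau\Big(\frac{\beta}{W^d}+\frac1{N\eta}\Big)^{1/2}.
\end{equation}
\end{theorem}

The last condition in \eqref{hyp} is the condition
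$\lambda\ge W^{(d+\fd)/4}/\Lambda_\Psi$ of \cite{YY}, where
$\Lambda_\Psi^2=W^d/(\lambda^2\beta)$. The second is a standing assumption of that
paper. The range considered there, $\eta\ge W^\fd\beta^{-1}n^{5-d}$, is contained
in ours because $\beta\le K$.

\begin{corollary}[Delocalization]\label{cor:deloc}
Under the same assumptions, with probability at least $1-L^{-D}$, every normalized
eigenvector $u$ with eigenvalue in $[-2+\kappa,2-\kappa]$ satisfies
$\|u\|_\infty^2\le W^\tau/N$.
\end{corollary}

\begin{proof}
If $E$ is the eigenvalue, then $|u(x)|^2\le\eta\im G_{xx}(E+\ii\eta)$. Take
$\eta=W^\fd/N$ and use \eqref{locallaw}. We may decrease $\fd$ freely without
violating \eqref{hyp}.
\end{proof}

In particular, no bulk eigenvector is exponentially localized on a scale
$L^{1-c}$ with $c>0$.

\section{Preliminaries}\label{sec:prelim}

The induction changes $\lambda$ and $E$ slightly, so we allow some room. Let
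$\lambda_0$ be the coupling in Theorem \ref{thm:main}; from now on $\beta$ is
computed from $\lambda_0$. Call $(\lambda,z)$ \emph{admissible} if
\[
\lambda\asymp\lambda_0,\qquad 2-|E|\gtrsim1,\qquad W^\fd/N\lesssim\eta\le1 .
\]
Every assertion about admissible pairs is made uniformly, for each fixed choice
of the implicit constants. With $\e=W^{-\min(\xi,\fd)/20}$, admissible pairs
satisfy
\begin{equation}\label{small}
\lambda+\beta^{-1}+\beta^2/K+(N\eta)^{-1}\lesssim\e^{20}.
\end{equation}

\subsection{Some deterministic estimates}

For admissible $z$ we have $\im m_{sc}\asymp1$, $|m_{sc}|\le1$ and
$|1-m_{sc}^2|\asymp1$. Since $1+(z+g)g=(g-m_{sc})(g-1/m_{sc})$ and
$-\im(1/m_{sc})\gtrsim1$,
\begin{equation}\label{root}
|g-m_{sc}(z)|\lesssim|1+(z+g)g|\qquad\text{whenever }\im g>0.
\end{equation}
Let $\|A\|_\star=\max_x\sum_y|A_{xy}|e^{|[x]-[y]|}$, a submultiplicative norm. The
next two lemmas are proved in Appendix \ref{app}.

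\begin{lemma}\label{lem:M}
For admissible pairs, $M$ is symmetric, $\|M-m_{sc}(z)\|_\star\lesssim\lambda$ and
$\|P_aMP_b\|\lesssim e^{-|a-b|}$. Moreover $\cS_Y[M^*FM]=\pi*F$ for an even
function $\pi\ge0$ on $\T$ with
\[
1-\sum_a\pi(a)\asymp\eta,\qquad
\sum_{a\ne0}\pi(a)\asymp\sum_{a\neq0}e^{|a|}\pi(a)\asymp\beta^{-1}.
\]
\end{lemma}

Fix a small $\tau>0$, let $1\le\rho\le n$ and put $R=W^\tau\rho$. A probability
measure $\mu$ on $\T$ is a \emph{$\rho$-step} if it is invariant under
permutations and reflections of the coordinates, is supported in $\cB(0,R)$, and
satisfies $\sum_a\mu(a)|a|^2\ge W^{-\tau}\rho^2$.

\begin{lemma}\label{lem:walk}
Let $\mu$ be a $\rho$-step. Uniformly in $l\ge0$, the mass of $\mu^{*l}$ outside
$\cB(0,W^\tau R\sqrt l)$ is negligible. If $l\le2(n/\rho)^2$, then
$\max_b\mu^{*l}(\cB(b,\rho))\le W^{C\tau}(l+1)^{-d/2}$ with $C=C(d)$.
\end{lemma}

\subsection{Gaussian inequalities}

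\begin{lemma}\label{lem:gauss}
Let $g$ be a standard Gaussian vector in $\mathbb R^k$ and $2\le p<\infty$. Let
$f:\mathbb R^k\to\mathbb C$ and $u:\mathbb R^k\to\mathbb C^k$ be smooth, with
derivatives of polynomial growth. There is a constant $C_p$, independent of $k$,
such that
\[
\|f-\E f\|_{L^p}\le C_p\big\||\nabla f|\big\|_{L^p},\qquad
\|g\cdot u-\nabla\cdot u\|_{L^p}\le C_p\big\||u|+|\nabla u|\big\|_{L^p}.
\]
Here $|\nabla u|$ is the Hilbert--Schmidt norm of the Jacobian.
\end{lemma}

The first bound is the $L^p$ Poincar\'e inequality \cite[Theorem 2.2]{Pis}. The
second is Meyer's inequality for the divergence \cite[Section 1.5]{Nua}. We use
the latter in the following form.

Let $X$ be a centered Hermitian Gaussian matrix of the kind above, with variances
$S^X_{xy}$. Write $\partial_{xy}=\partial/\partial X_{xy}$, treating $X_{xy}$ and
$X_{yx}$ as independent variables. If $H$ is $X$ plus an independent matrix, then
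$\partial_{xy}G=-G\be_x\be_y^*G$ and $\partial_{xy}G^*=-G^*\be_x\be_y^*G^*$. For
an array $U=(U_{xy})$ supported in a deterministic symmetric set $\cJ$ of index
pairs, put
\begin{gather*}
\Div U=\sum_{x,y}\big(X_{xy}U_{xy}-S^X_{xy}\partial_{yx}U_{xy}\big),\\
|U|^2=\sum_{x,y}S^X_{xy}|U_{xy}|^2,\qquad
|\nabla U|^2=\sum_{(x,y),(x',y')\in\cJ}S^X_{xy}S^X_{x'y'}|\partial_{x'y'}U_{xy}|^2.
\end{gather*}
Gaussian integration by parts gives $\E\Div U=0$. Apply Lemma \ref{lem:gauss} to
the standardized real coordinates of $(X_{xy})_{(x,y)\in\cJ}$, conditionally on
everything else. For deterministic $\Phi\ge W^{-C}$ this gives
\begin{equation}\label{meyer}
|U|+|\nabla U|\prec\Phi\quad\Longrightarrow\quad\Div U\prec\Phi .
\end{equation}
Note that only derivatives in the variables indexed by $\cJ$ appear.

\section{Proof of local law}\label{sec:proof}

We measure length in blocks and set
\[
\ell(\eta)=1+(\beta\eta)^{-1/2},\qquad q=\e^{-1/(d+2)},\qquad
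\sigma_j=\beta^{-1}q^{-2j}.
\]
Thus $\ell(\sigma_j)\asymp q^j$ and $q^2\le\e^{-1/4}$.

\begin{definition}
Let $\sP_j$ be the following statement. For all admissible pairs with
$\eta\gtrsim\sigma_j$, we have $\|G\|_{\max}\prec1$, and for all $y$ and $a$,
\begin{gather}
I_y(a)\prec\beta\langle a-[y]\rangle^{2-d}+(n^d\eta)^{-1},\label{R1}\\
I_y(a)\text{ is negligible if }|a-[y]|\ge W^\tau\ell(\eta),
\text{ for any fixed }\tau>0.\label{R2}
\end{gather}
\end{definition}

The first three inputs are proved in Section \ref{sec:cont}. All pairs in them
are admissible.

\begin{lemma}\label{lem:sce}
Suppose $\|G\|_{\max}\prec\e^{-1}$ and $\sT\prec\Phi^2$, where $\Phi$ is
deterministic and $K^{-1/2}\le\Phi\le\e^4$. Then
\[
\|G-M\|_{\max}\prec\Phi,\qquad \|\cS_Y[G-M]\|\prec\Phi^2,\qquad
K^{-1}\tr\big(P_cM^*P_b(G-M)\big)\prec\Phi^2e^{-|b-c|}.
\]
\end{lemma}

\begin{lemma}[Continuity estimate]\label{lem:cont}
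Suppose $\|G\|_{\max}\prec1$ and $\sT\prec\e^{20}$ at $E+\ii\wt\eta$. Then at
$E+\ii\eta$, for $\e\wt\eta\le\eta\le\wt\eta$,
\begin{equation}\label{weak}
\|G-M\|_{\max}\prec\e^4,\qquad\sT\prec\e^8 .
\end{equation}
\end{lemma}

\begin{lemma}[Initial estimate]\label{lem:init}
The statement $\sP_0$ holds. If $\eta\asymp\beta^{-1}$, then also
$\E I_y(\T\setminus\{[y]\})\gtrsim\beta$.
\end{lemma}

By \eqref{R1} and \eqref{small}, $\sP_j$ gives $\sT\prec\e^{20}$ for
$\eta\gtrsim\sigma_j$. Lemma \ref{lem:cont} with $\wt\eta=\max(\eta,\sigma_j)$
therefore shows that
\begin{equation}\label{apriori}
\sP_j\ \text{ implies \eqref{weak} for all admissible pairs with }
\eta\gtrsim\sigma_{j+1}.
\end{equation}

The main input is the following equation. We write $\cA^R$ for the set of blocks
within distance $R$ of $\cA$.

\begin{proposition}[$T$-equation]\label{prop:T}
Assume $\sP_j$, and let $(\lambda,z)$ be admissible with
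$\sigma_{j+1}\lesssim\eta\le\sigma_j$. Fix a small $\tau>0$ and $0\le i\le j$ with
$\rho:=q^i<n$. Put $\sigma=\sigma_i$ and $R=W^\tau\rho$. There are a deterministic
$\rho$-step $\mu$ and a number $\vartheta\in(0,1)$, with
$1-\vartheta\asymp\eta/\sigma$, such that the following holds.

Let $F:\T\to[0,1]$ be deterministic and negligible outside $\cA\subset\T$.
Suppose $I_y(\cA^R)\prec\Phi$ for a deterministic $\Phi$. Then for every $D>0$,
\begin{equation}\label{Teq}
I_y(F)=\vartheta I_y(\mu*F)
+O_\prec\Big(\e\Phi+\sigma^{-1}\max_{\cB([y],R)}F+W^{-D}\Big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:step}
$\sP_j$ implies $\sP_{j+1}$.
\end{proposition}

\begin{proof}
We may assume $\sigma_{j+1}\lesssim\eta\le\sigma_j$. By \eqref{apriori} we have
$\|G\|_{\max}\prec1$, and hence $I_y(\T)\prec\eta^{-1}$. Fix $y$, and write
$I=I_y$, $r(a)=|a-[y]|$ and $\ell=\ell(\eta)$. Below, $\tau$ is arbitrarily small
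and $C$ depends only on $d$.

Suppose $F_l=\mu^{*l}*F$ is negligible outside one set $\cA$ for all $l\le k$,
where $k\le W^C$, and suppose $I(\cA^R)\prec\Phi$. Iterating \eqref{Teq} gives
\begin{equation}\label{iter}
I(F)\prec\vartheta^kI(F_k)+k\e\Phi
+\sigma^{-1}\sum_{l<k}\max_{\cB([y],R)}F_l+W^{-D}.
\end{equation}

\emph{Step 1: proof of \eqref{R2}.} Since $\ell\ge q^j$, there is nothing to prove
if $q^j\ge n$. Otherwise take $i=j$ and $k=\lceil W^\tau\sigma/\eta\rceil$. Then
$\vartheta^k$ is negligible, $k\e\le\e^{1/2}$, and
$W^\tau R\sqrt k\lesssim W^{5\tau/2}\ell$. For $p\ge0$ let
$\cA_p=\{a:r(a)\ge pW^{3\tau}\ell\}$.

Suppose $I(\cA_p)\prec\Phi$, and take $F=\mathbf 1_{\cA_{p+1}}$. By Lemma
\ref{lem:walk}, each $F_l$ with $l\le k$ is negligible outside $\cA_{p+1/2}$. This
set is disjoint from $\cB([y],R)$, and its $R$-neighborhood lies in $\cA_p$. So
\eqref{iter} gives $I(\cA_{p+1})\prec\e^{1/2}\Phi+W^{-D}$. Starting from
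$I(\cA_0)\prec\eta^{-1}$, we reach $I(\cA_p)\prec W^{-D}$ for some bounded $p$
depending on $D$. As $pW^{3\tau}\le W^{4\tau}$ for large $W$, this proves
\eqref{R2}.

\emph{Step 2: proof of \eqref{R1}.} Set $\rho_i=\min(q^i,n)$ and
\[
\Phi_\rho(b)=\rho^d\Big(\frac{\beta}{(r(b)+\rho)^{d-2}}+\frac1{n^d\eta}\Big).
\]
We prove, by downward induction on $i=j+1,\dots,0$, that
\begin{equation}\label{balls}
I(\cB(b,\rho_i))\prec\Phi_{\rho_i}(b)\qquad\text{for all }b\in\T.
\end{equation}
The case $i=0$ contains \eqref{R1}.

If $\rho_i=n$, then \eqref{balls} follows from $I(\T)\prec\eta^{-1}$. Next let
$i=j+1$ and $\rho_i=q^{j+1}$, so that $\ell\lesssim\rho_i$ and
$\eta^{-1}\lesssim\beta\rho_i^2$. For $r(b)\le W^\tau\rho_i$, the bound
$I(\T)\prec\beta\rho_i^2$ gives \eqref{balls} up to a factor $W^{C\tau}$. For
larger $r(b)$, the left side is negligible by Step 1.

Now let $i\le j$ and $\rho=\rho_i<n$, and assume \eqref{balls} for
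$\rho_+=\rho_{i+1}$. Take
\[
k=\lceil(\rho_+/\rho)^2\rceil,\qquad F=\mathbf 1_{\cB(b,\rho)}.
\]
By Lemma \ref{lem:walk}, for $l\le k$ we have $F_l\le W^{C\tau}(l+1)^{-d/2}$, and
$F_l$ is negligible outside $\cB(b,2W^{2\tau}\rho\sqrt{l+1})$. The
$R$-neighborhoods of all these balls lie in $\cB(b,W^{3\tau}\rho_+)$. Cover that
ball by $W^{C\tau}$ balls of radius $\rho_+$. The induction hypothesis gives
\[
I(\cB(b,W^{3\tau}\rho_+))\prec W^{C\tau}\Phi_{\rho_+}(b)
\le W^{C\tau}k^{d/2}\Phi_\rho(b).
\]
Hence the first two terms in \eqref{iter} are together
\[
O_\prec\big(W^{C\tau}(k^{-d/2}+k\e)k^{d/2}\Phi_\rho(b)\big)
=O_\prec\big(W^{C\tau}\Phi_\rho(b)\big),
\]
because $k^{1+d/2}\e\lesssim q^{d+2}\e=1$. In the third term, the $l$-th summand
is negligible unless $r(b)+\rho\le W^{3\tau}\rho\sqrt{l+1}$. Summing
$(l+1)^{-d/2}$ over such $l$, and using $\sigma^{-1}=\beta\rho^2$, we bound this
term by
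\[
W^{C\tau}\beta\rho^2\big(1+r(b)/\rho\big)^{2-d}\le W^{C\tau}\Phi_\rho(b).
\]
Since $\tau$ is arbitrary, \eqref{balls} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Because $N\le W^{d/\delta}$, we have $\sigma_j\le N^{-1}$ for some bounded $j$.
Lemma \ref{lem:init} and Proposition \ref{prop:step} thus give $\|G\|_{\max}\prec1$
and \eqref{R1} for all admissible pairs. We have
\[
T_{xy}=K^{-1}\sum_a\fs([x]-a)I_y(a),\qquad
B_{xy}\asymp K^{-1}\beta\langle[x]-[y]\rangle^{2-d},
\]
so the first bound in \eqref{locallaw} holds at each $z$. Lemma \ref{lem:sce} with
$\Phi^2=\beta/K+(N\eta)^{-1}$ gives the second. Finally, $G$ and $M$ are
$N^C$-Lipschitz in $z$ on the domain considered; for $M$, use $|m|\le1$ and
Cauchy's estimate. A union bound over a polynomially fine grid gives all $z$
simultaneously.
\end{proof}

\section{Proof of the \texorpdfstring{$T$}{T}-equation}\label{sec:T}

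We work in the setting of Proposition \ref{prop:T}. Let $V'$ be a copy of $V$, and
let $X_s$ be a block diagonal Hermitian Brownian motion with $X_s$ distributed as
$\sqrt sV$. Take $\Psi$, $V'$ and $(X_s)$ independent. Put $\sm=m_{sc}(E+\ii0)$,
and for $0\le s\le\sigma$ define
\[
H_s=\lambda\Psi+\sqrt{1-\sigma}\,V'+X_s,\qquad z_s=z+(\sigma-s)\sm,\qquad
G_s=(H_s-z_s)^{-1},\qquad\eta_s=\im z_s .
\]
We may take $G=G_\sigma$. Let $H'$, $G'$ and $\eta'$ be the values of $H_s$,
$G_s$ and $\eta_s$ at $s=0$. Set $X=X_\sigma$ and
\[
\vartheta=\frac{\sigma\im\sm}{\eta'}=1-\frac\eta{\eta'} .
\]
Since $\eta\le\sigma$, we have $\eta'\asymp\sigma$ and $\vartheta\asymp1$.

Let $t=1-\sigma+s$. Then $\sqrt t\,G_s$ has the law of the resolvent of the
original model with parameters $(\lambda/\sqrt t,z_s/\sqrt t)$. This pair is
admissible because $\sigma\le\beta^{-1}=o(1)$. So $\sP_j$ applies to $G'$, with
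$\ell(\eta')\asymp\rho$. By \eqref{apriori}, \eqref{small} and Lemma \ref{lem:M},
uniformly in $s$,
\begin{equation}\label{flow}
\|G_s\|_{\max}\prec1,\qquad\sT_s\prec\e^8,\qquad\|\cS[G_s]-\sm\|\prec\e^4,
\end{equation}
where $\sT_s$ is the quantity $\sT$ for $G_s$. In particular, \eqref{ward} gives
\begin{equation}\label{Gprime}
\|G'\|\lesssim\sigma^{-1},\qquad\|G'\be_x\|^2\prec\sigma^{-1},\qquad
\|G'P_c\|^2\prec\e^4K\sigma^{-1}.
\end{equation}

\subsection{The kernel}

The following lemma is the only place where $d\ge6$, rather than $d\ge3$, is used.

\begin{lemma}\label{lem:kernel}
There is a $\rho$-step $\mu$ such that, for deterministic $F:\T\to[0,1]$,
\[
\big\|\sigma\cS[G'^*FG']-\vartheta\,\mu*F\big\|\prec\e .
\]
\end{lemma}

\begin{proof}
Let $\nu(a)=\sigma K^{-1}\E\|P_aG'P_0\|_2^2$. By the symmetries of the model, $\nu$
is invariant under permutations and reflections, and
$\sigma\E\cS[G'^*FG']=\nu*F$. By Ward's identity and \eqref{flow}, the mass of
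$\nu$ is $\vartheta+O(\e)$. By \eqref{R2}, its mass outside $\cB(0,R)$ is
negligible. Let $\mu$ be the normalized restriction of $\nu$ to $\cB(0,R)$. Then
$\|\nu-\vartheta\mu\|_{\ell^1}\lesssim\e$.

Since $\rho<n$, we have $(n^d\eta')^{-1}\lesssim\beta n^{2-d}$. So \eqref{R1} for
$G'$ gives
\begin{equation}\label{HS}
\|P_aG'P_b\|_2^2\prec K\beta\langle a-b\rangle^{2-d}.
\end{equation}
If $i\ge1$, take $r=W^{-\tau/3}\rho\ge1$. Then \eqref{HS} gives
$\nu(\cB(0,r))\prec\sigma\beta r^2=W^{-2\tau/3}$, and so
$\sum_a\mu(a)|a|^2\ge r^2/2\ge W^{-\tau}\rho^2$. If $i=0$, then
$\mu(\T\setminus\{0\})\gtrsim1$ by Lemma \ref{lem:init}. In both cases $\mu$ is a
$\rho$-step.

It remains to show that $f=K^{-1}\tr(P_cG'^*FG')$ concentrates. Its differential
is
\[
\dd f=-K^{-1}\tr\big((A+A^*)\,\dd H'\big),\qquad A=G'P_cG'^*FG'.
\]
The entries of $H'$ have variance at most $K^{-1}$, and they are random only
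between equal or adjacent blocks. Put $w(a)=\langle a-c\rangle^{1-d/2}$. By
\eqref{HS}, the gradient in the underlying standard Gaussian variables satisfies
\[
|\nabla f|^2\lesssim\frac1{K^3}\sum_{|a-a'|\le1}
\|P_aG'P_c\|_2^2\,\|P_cG'^*FG'P_{a'}\|_2^2
\prec\frac\beta{K^2}\|P_cG'^*FG'w\|_2^2 .
\]
H\"older's inequality and Ward's identity give
\[
\|P_cG'^*FG'w\|_2^2\le\|G'P_c\|_4^2\,\|G'w\|_4^2
\le(\eta')^{-2}\|P_cG'P_c\|_2\,\|wG'w\|_2 .
\]
By \eqref{HS} again, $\|P_cG'P_c\|_2^2\prec K\beta$, and
\[
\|wG'w\|_2^2\prec K\beta\sum_{a,b}
\langle a\rangle^{2-d}\langle a-b\rangle^{2-d}\langle b\rangle^{2-d}
\lesssim K\beta\sum_a\langle a\rangle^{6-2d}\lesssim K\beta\log n,
\]
since $d\ge6$. Thus $\sigma^2|\nabla f|^2\prec\beta^2/K\lesssim\e^{20}$, and the
Poincar\'e inequality completes the proof.
\end{proof}

\subsection{Comparison of the two resolvents}

\begin{lemma}\label{lem:iso}
If the vector $u$ is a function of $H'$, then
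$u^*(G-G')\be_x\prec\e\sigma^{-1/2}\|u\|$ for all $x$.
\end{lemma}

\begin{proof}
Normalize $\|u\|^2=\eta'$, so that $\im u^*G'u\le1$. Let $s_*$ be the first time
at which $\im u^*G_su=2$, and let $s_*=\sigma$ if there is none. For $s\le s_*$,
Ward's identity gives $\|G_su\|^2=\|G_s^*u\|^2\le2/\eta_s$. Also
$\|G_s\be_x\|^2\prec1/\eta_s$ by \eqref{flow}. It\^o's formula reads
\[
\dd G_s=-G_s(\dd X_s)G_s+G_s(\cS[G_s]-\sm)G_s\,\dd s .
\]
Let $v$ be $u$ or some $\be_x$. Up to time $s_*$, the drift of $u^*G_sv$ is
$O_\prec(\e/\eta_s)$, and its quadratic variation has density
\begin{equation}\label{QV}
K^{-1}\sum_c\|P_cG_s^*u\|^2\,\|P_cG_sv\|^2 .
\end{equation}
We have $\int_0^\sigma\dd s/\eta_s\lesssim\log N$. By the
Burkholder--Davis--Gundy and Minkowski inequalities, a bound
$O_\prec(\e^2/\eta_s)$ on \eqref{QV} for $s\le s_*$ therefore implies
\begin{equation}\label{incr}
\sup_{s\le s_*}|u^*(G_s-G')v|\prec\e .
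\end{equation}

For $v=\be_x$, the expression \eqref{QV} is at most $2\sT_s/\eta_s$, so
\eqref{incr} holds. Sum its square over $x$ in block $c$ and use \eqref{Gprime}.
For $s\le s_*$ we get
\[
K^{-1}\|P_cG_s^*u\|^2\prec\e^2+K^{-1}\|G'P_c\|^2\|u\|^2\prec\e^2 .
\]
This bounds \eqref{QV} by $O_\prec(\e^2/\eta_s)$ for $v=u$ as well. Then
\eqref{incr} with $v=u$ shows that $s_*=\sigma$ with probability $1-O(W^{-D})$
for every $D$. The lemma now follows from \eqref{incr} with $v=\be_x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:T}}

At a negligible cost we may assume that $F$ is supported in $\cA$ and that
$\Phi\ge W^{-D}$. Write
\[
\psi=G\be_y,\qquad\psi'=G'\be_y,\qquad\chi=\mathbf 1_{\cA^R},\qquad
\Gamma=FG'\chi,\qquad\phi=\Gamma^*\psi .
\]
By \eqref{R2} for $G'$, the norm $\|FG'-\Gamma\|$ is negligible. The resolvent
identity $\psi=\psi'-G'(X+\sigma\sm)\psi$ thus gives, up to a negligible error,
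\[
I_y(F)=\psi^*F\psi'-\psi^*\Gamma X\psi-\sigma\sm\,\psi^*\Gamma\psi .
\]
Let $\cJ$ be the set of pairs $(x,v)$ with $[x]=[v]\in\cA^R$, and put
$U_{xv}=\overline{\phi_x}\psi_v$ on $\cJ$. Since $\Gamma$ does not depend on $X$,
\begin{equation}\label{dU}
\partial_{x'v'}U_{xv}=-\overline{\phi_x}\,G_{vx'}\psi_{v'}
-\overline{\psi_{x'}}\,(G^*\Gamma)_{v'x}\psi_v .
\end{equation}
The variances of $X$ equal $\sigma/K$ on $\cJ$. Taking $(x',v')=(v,x)$ in
\eqref{dU} gives
\begin{equation}\label{div}
\Div U=\psi^*\Gamma X\psi+\sigma\psi^*\Gamma\cS[G]\psi
+\sigma\psi^*\cS[G^*\Gamma]\psi .
\end{equation}
Therefore, up to a negligible error,
\begin{equation}\label{four}
I_y(F)=\sigma I_y(\cS[G^*\Gamma])+\psi^*F\psi'
+\sigma\psi^*\Gamma(\cS[G]-\sm)\psi-\Div U .
\end{equation}
We estimate these four terms in turn. Recall that
$\|F\psi\|^2\le\|\chi\psi\|^2\prec\Phi$.

\emph{The main term.} Lemma \ref{lem:iso} with $u=FG'\be_v$, together with
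\eqref{Gprime}, gives
\begin{equation}\label{mixed}
\|G^*FG'-G'^*FG'\|_{\max}\prec\e/\sigma .
\end{equation}
By Lemma \ref{lem:kernel}, it follows that
$\sigma\cS[G^*\Gamma]=\chi\cdot(\vartheta\mu*F+O_\prec(\e))$. Since $\mu*F$ is
supported in $\cA^R$, the first term in \eqref{four} equals
$\vartheta I_y(\mu*F)+O_\prec(\e\Phi)$.

\emph{The source.} Let $u=F\psi'$. By \eqref{R2} and \eqref{Gprime},
$\|u\|\prec\sigma^{-1/2}\max_{\cB([y],R)}F+W^{-D}$ for every $D$. Lemma
\ref{lem:iso} then gives
\[
|\psi^*F\psi'|\le|u^*\psi'|+|u^*(G-G')\be_y|\prec\sigma^{-1/2}\|u\|,
\]
which is allowed in \eqref{Teq}.

\emph{The third term.} It is at most
$\sigma\|F\psi\|\,\|G'\|\,\|\cS[G]-\sm\|\,\|\chi\psi\|\prec\e\Phi$, by
\eqref{flow} and \eqref{Gprime}.

\emph{The divergence.} All sums below run over blocks in $\cA^R$. By
\eqref{Gprime}, we have $\|\phi\|^2\prec\sigma^{-2}\Phi$ and
$\|P_c\phi\|^2\le\|G'P_c\|^2\|F\psi\|^2\prec\e^4K\sigma^{-1}\Phi$. Hence
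\[
|U|^2=\frac\sigma K\sum_c\|P_c\phi\|^2I_y(c)\prec\e^4\Phi^2 .
\]
By \eqref{dU},
\[
|\nabla U|^2\le\frac{2\sigma^2}{K^2}\sum_{c,c'}
\Big(\|P_c\phi\|^2\,\|P_cGP_{c'}\|_2^2
+I_y(c)\,\|P_{c'}G^*\Gamma P_c\|_2^2\Big)I_y(c').
\]
Here $\|P_cGP_{c'}\|_2^2\prec\e^8K^2$ by \eqref{ward} and \eqref{flow}. By
\eqref{mixed} and \eqref{Gprime},
\[
\|P_{c'}G^*\Gamma P_c\|_2^2\prec\e^2K^2\sigma^{-2}
+\|G'P_{c'}\|^2\,\|G'P_c\|_2^2\prec\e^2K^2\sigma^{-2}.
\]
Thus $|\nabla U|^2\prec\e^2\Phi^2$, and \eqref{meyer} gives $\Div U\prec\e\Phi$.
This proves \eqref{Teq}. \qed

\section{Continuity and initial estimates}\label{sec:cont}

\subsection{Proof of Lemma \ref{lem:sce}}

Let $Z=YG+\cS_Y[G]G$ and $\Delta=\cS_Y[G-M]$. Since $YG=1+(z-H_0)G$ and
$\cS_Y[M]=\varsigma m$,
\begin{equation}\label{MDE}
Z=1+(z-H_0+\cS_Y[G])G,\qquad G-M=-MZ+M\Delta G .
\end{equation}
We first bound $Z$, using \eqref{meyer} for the Gaussian matrix $Y$. The entry
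$Z_{xy}$ is $\Div U$ for the array $U_{xv}=G_{vy}$ supported in row $x$. Take
$\cJ$ to be row $x$ together with column $x$. Then $|U|^2\lesssim\sT$, and
\[
|\nabla U|^2\le\sum_{v,v'}S_{xv}S_{xv'}
\big(|G_{vx}G_{v'y}|^2+|G_{vv'}G_{xy}|^2\big)\lesssim\sT\|G\|_{\max}^2 .
\]
Therefore, for deterministic $\Lambda\ge1$,
\begin{equation}\label{Zentry}
\|G\|_{\max}\prec\Lambda\quad\Longrightarrow\quad\|Z\|_{\max}\prec\Lambda\Phi .
\end{equation}

Next let $A=P_cAP_b$ be deterministic with $\|A\|\le1$. Then $K^{-1}\tr(AZ)$ is
$\Div U$ for $U_{xv}=K^{-1}(GA)_{vx}$, which is supported in the rows of block
$b$. Take $\cJ$ to be the rows and columns of that block. Only indices in blocks
within distance one of $b$ contribute to $|U|$ and $|\nabla U|$, and
$\partial_{x'v'}U_{xv}=-K^{-1}G_{vx'}(GA)_{v'x}$. By \eqref{ward}, we get
$|U|^2\lesssim\sT/K$ and $|\nabla U|^2\lesssim\sT^2$. As $\Phi^2\ge K^{-1}$,
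\begin{equation}\label{Zavg}
K^{-1}\tr(AZ)\prec\Phi^2 .
\end{equation}

For a block $a$, put $g=\cS[G](a)$, so that $\im g>0$. Average the diagonal of
the first identity in \eqref{MDE} over this block. With \eqref{Zentry} for
$\Lambda=\e^{-1}$, and \eqref{small}, this gives
\[
1+(z+g)g\prec\e^{-1}\Phi+\e^{-1}\lambda+\e^{-2}\lambda^2\lesssim\e^3 .
\]
By \eqref{root} and Lemma \ref{lem:M}, $\|\Delta\|\prec\e^3$. The second identity
in \eqref{MDE} then gives $\|G-M\|_{\max}\prec\e^2$. In particular
$\|G\|_{\max}\prec1$, and so $\|Z\|_{\max}\prec\Phi$.

It follows that $\|M\Delta G-m_{sc}^2\Delta\|_{\max}\prec\e^2\|\Delta\|$. Also,
$\Delta$ differs from $\cS[G-M]$ by $O(\lambda^2\|\cS[G-M]\|)$. Applying $\cS$ to
the second identity in \eqref{MDE} therefore gives
\[
(1-m_{sc}^2)\,\cS[G-M]=-\cS[MZ]+O_\prec\big(\e^2\|\cS[G-M]\|\big).
\]
Write $P_aM=\sum_bP_aMP_b$ and use Lemma \ref{lem:M} and \eqref{Zavg}. This shows
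$\|\cS[MZ]\|\prec\Phi^2$. Hence $\|\Delta\|\prec\Phi^2$, and \eqref{MDE} gives
$\|G-M\|_{\max}\prec\Phi$.

Finally, let $A=P_cM^*P_b$, so that
\[
\tr A(G-M)=-\sum_{b'}\tr(AMP_{b'}Z)+\tr(AM\Delta G).
\]
We have $\|AMP_{b'}\|\lesssim e^{-|b-c|-|b-b'|}$, so the sum is
$O_\prec(K\Phi^2e^{-|b-c|})$ by \eqref{Zavg}. The last term obeys the same bound,
since $\sum_{x,y}|A_{xy}|\lesssim Ke^{-|b-c|}$ and
$\|M\Delta G\|_{\max}\prec\Phi^2$. \qed

\subsection{Proof of Lemma \ref{lem:cont}}

Mark quantities at $E+\ii\wt\eta$ with a tilde. We have
$G-\wt G=\ii(\eta-\wt\eta)G\wt G$, and $\|G^*u\|\le\e^{-1}\|\wt G^*u\|$ by the
spectral theorem. With Ward's identity this gives
\[
|u^*(G-\wt G)\be_y|\le\e^{-1}\big(u^*(\im\wt G)u\big)^{1/2}
\big(\im\wt G_{yy}\big)^{1/2}.
\]
Taking $u=\be_x$ yields $\|G\|_{\max}\prec\e^{-1}$. Taking the supremum over unit
vectors $u$ supported in one block, and using \eqref{ward}, yields
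$\sT\prec\wt\sT+\e^{-2}\wt\sT^{1/2}\prec\e^8$. Now apply Lemma \ref{lem:sce} with
$\Phi=\e^4$. \qed

\subsection{Proof of Lemma \ref{lem:init}}

Let $\eta\gtrsim\beta^{-1}$. Whenever $\|G\|_{\max}\prec1$, Ward's identity gives
$\sT\prec\beta/K\lesssim\e^{20}$. We have $\|G\|\le1$ at $\eta=1$, so a bounded
number of applications of Lemma \ref{lem:cont} gives $\|G\|_{\max}\prec1$
throughout this range. Lemma \ref{lem:sce} then applies with $\Phi^2=\beta/K$.

Write $I=I_y$ and $\psi=G\be_y=M\be_y-M(Y+\varsigma m)\psi$. Integrate by parts in
$Y$. The computation is that of \eqref{div}, with $FM$ in place of $\Gamma$ and
$\cS_Y$ in place of $\sigma\cS$. By Lemma \ref{lem:M}, it gives
\[
\E I(F)-\E I(\pi*F)=\E\,\psi^*FM\be_y
+\E I\big(\cS_Y[(G-M)^*FM]\big)+\E\,\psi^*FM\Delta\psi .
\]
Suppose $0\le F\le\overline F\le W^C$, where $\overline F>0$ and
$\overline F(a)\le e^{|a-b|/2}\,\overline F(b)$ for all $a,b$. Lemma \ref{lem:M}
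gives $\|\overline F^{1/2}M\overline F^{-1/2}\|\lesssim1$. By Lemma
\ref{lem:sce}, the quantities inside the last two expectations are therefore
$O_\prec(\beta K^{-1}I(\overline F))$. Since $\beta/K\lesssim\e^{20}/\beta$ and
$\E\|G\|_{\max}\lesssim1$, we obtain
\begin{equation}\label{mean}
|\E I(F)-\E I(\pi*F)|\le C\|FM\be_y\|_{\ell^1}
+\e\beta^{-1}\E I(\overline F)+W^{-1}.
\end{equation}

First take $F(a)=\overline F(a)=\min(e^{\theta|a-[y]|},W^D)$, with a small
constant $\theta>0$. We have $e^{\theta|a|}-1\le\theta e^{|a|}$, so Lemma
\ref{lem:M} gives
\[
\pi*F\le(1-c\eta+C\theta/\beta)F\le(1-c\eta/2)F,\qquad
\|FM\be_y\|_{\ell^1}\lesssim1 .
\]
Hence \eqref{mean} yields $\E I(F)\lesssim\eta^{-1}\lesssim K$. For
$|a-[y]|\ge W^\tau$ and large $W$, this says $\E I(a)\lesssim KW^{-D}$. Since $D$
is arbitrary, Markov's inequality gives \eqref{R2}. Together with
$I(\T)\prec\beta$, it also gives \eqref{R1}. This proves $\sP_0$.

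Now let $\eta\asymp\beta^{-1}$, so that $\E I(\T)\asymp\beta$. Take
$F=1-\mathbf 1_{\{[y]\}}$ and $\overline F=1$. Then
$\|FM\be_y\|_{\ell^1}\lesssim\lambda$, so the right side of \eqref{mean} is
$o(1)$. By Lemma \ref{lem:M},
$\pi*F\ge c\beta^{-1}(1-F)+(1-C\beta^{-1})F$. Therefore
\[
(C+c)\beta^{-1}\E I(F)\ge c\beta^{-1}\E I(\T)-o(1)\gtrsim1,
\]
which is the second assertion. \qed

\appendix

\section{Proof of the deterministic estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:M}}

Ward's identity for $M$ gives
\begin{equation}\label{wardM}
\varsigma N^{-1}\|M\|_2^2=\frac{\varsigma\im m}{\eta+\varsigma\im m}\le1 .
\end{equation}
Hence $|m|\le1$, and $1+(z+\varsigma m)m=N^{-1}\tr(H_0M)=O(\lambda)$. By
\eqref{root}, $m=m_{sc}+O(\lambda)$, and so $|z+\varsigma m|\asymp1$. Since
$\|H_0\|_\star\lesssim\lambda$, the series
\begin{equation}\label{neumann}
M=-\sum_{k\ge0}(z+\varsigma m)^{-k-1}H_0^k
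\end{equation}
converges. It shows that $M$ is symmetric and that
$\|M-m_{sc}\|_\star\lesssim\lambda$. Schur's test then gives the bound on
$\|P_aMP_b\|$.

We have $\pi=\fs*\pi_0$, where $\pi_0(a)=K^{-1}\|P_aMP_0\|_2^2$. The total mass
of $\pi$ is given by \eqref{wardM}. For WO, $\pi=|m|^2\fs$, and the remaining
claim is immediate. For AO, \eqref{neumann} gives $\pi(a)\le(C\lambda)^{2|a|}$ for
$a\ne0$, and $\pi(a)\asymp\lambda^2$ for $|a|=1$.

For BA, \eqref{neumann} gives $|M_{xy}|\le(C\lambda)^{|x-y|}$ for $x\ne y$, and
$|M_{xy}|\asymp\lambda$ for $|x-y|=1$. A fraction of order $1/W$ of the sites in a
block have a neighbor outside it. Thus $\sum_{a\ne0}\pi(a)\gtrsim\lambda^2/W$.
Conversely, for each $k\ge1$, a fraction at most $2d/W$ of the sites $y$ in block
$0$ are at distance exactly $k$ from its complement. Each such site satisfies
$\sum_{[x]\ne0}e^{|[x]|}|M_{xy}|^2\le(C\lambda^2)^k$. Summing over $k$ gives
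$\sum_{a\ne0}e^{|a|}\pi(a)\lesssim\lambda^2/W$. \qed

\subsection{Proof of Lemma \ref{lem:walk}}

Lift $\mu$ to the centered fundamental domain in $\Z^d$, and let $(\zeta_l)$ be
the random walk on $\Z^d$ with this step distribution. Its steps are centered and
bounded by $R$, so Hoeffding's inequality gives the first assertion.

For the second we use Esseen's argument \cite{Ess}. If $p\in[-1/R,1/R]^d$, then
$|p\cdot a|\le1$ on the support of $\mu$. By symmetry, the covariance matrix of
$\mu$ is scalar. Hence, with the Euclidean norm $|p|_2$,
\[
0\le\widehat\mu(p)\le1-\frac13\sum_a\mu(a)(p\cdot a)^2
\le\exp\big(-cW^{-\tau}\rho^2|p|_2^2\big).
\]
The function $f(a)=\prod_{i=1}^d\big(\frac{\sin(a_i/2R)}{a_i/2R}\big)^2$ is
nonnegative, and $f(a)\gtrsim1$ for $|a|\le R$. It is the Fourier transform of a
probability density that is bounded by $R^d$ and supported in $[-1/R,1/R]^d$. So
for $l\ge1$ and $b\in\Z^d$,
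\[
\mathbb P(|\zeta_l-b|\le\rho)\lesssim\E f(\zeta_l-b)
\le R^d\int_{\mathbb R^d}e^{-clW^{-\tau}\rho^2|p|_2^2}\,\dd p
\lesssim W^{3d\tau/2}\,l^{-d/2}.
\]
If $l\le2(n/\rho)^2$, then $|\zeta_l|\le2W^{2\tau}n$ outside an event of
negligible probability. Only $W^{C\tau}$ lifts of a given ball in $\T$ meet this
region. Summing over them proves the claim; the case $l=0$ is trivial. \qed

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical
behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984).

\bibitem{And} P. W. Anderson, Absence of diffusion in certain random lattices,
\emph{Phys. Rev.} 109 (1958).

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of
homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).

\bibitem{BGK} F. Benaych-Georges and A. Knowles, Lectures on the local semicircle
law for Wigner matrices, arXiv:1601.04055.

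\bibitem{BDH} A. Black, R. Drogin and F. Hern\'andez, Self-consistent equations
and quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{BK} J. Bricmont and A. Kupiainen, Random walks in asymmetric random
environments, \emph{Comm. Math. Phys.} 142 (1991).

\bibitem{DYYY3} S. Dubova, F. Yang, H.-T. Yau and J. Yin, Delocalization of
non-mean-field random matrices in dimensions $d\ge3$, arXiv:2507.20274.

\bibitem{DYYY2} S. Dubova, K. Yang, H.-T. Yau and J. Yin, Delocalization of
two-dimensional random band matrices, arXiv:2503.07606.

\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin, Delocalization and
diffusion profile for random band matrices, \emph{Comm. Math. Phys.} 323 (2013).

\bibitem{Ess} C. G. Esseen, On the concentration function of a sum of independent
random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).

\bibitem{Fu} H. Fu, Quantum diffusion and the block-size crossover in the block
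Anderson model, arXiv:2611.00598.

\bibitem{LY} X. Lai and F. Yang, Localization lengths for two-dimensional random
band matrices: exponential lower bounds, arXiv:2609.24426.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

\bibitem{OAI} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson
models in dimensions at least three, preprint (2026), github.com/openai/math.

\bibitem{PSSS} R. Peled, J. Schenker, M. Shamis and S. Sodin, On the Wegner
orbital model, \emph{Int. Math. Res. Not.} (2019).

\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces,
in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{SW} P. von Soosten and S. Warzel, Random characteristics for Wigner
matrices, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{TYY} S. K. Truong, F. Yang and J. Yin, On the localization length of
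finite-volume random block Schr\"odinger operators, arXiv:2503.11382.

\bibitem{BandIII} C. Xu, F. Yang, H.-T. Yau and J. Yin, Bulk universality and
quantum unique ergodicity for random band matrices in high dimensions,
\emph{Ann. Probab.} 52 (2024).

\bibitem{BandI} F. Yang, H.-T. Yau and J. Yin, Delocalization and quantum
diffusion of random band matrices in high dimensions I: Self-energy
renormalization, arXiv:2104.12048.

\bibitem{BandII} F. Yang, H.-T. Yau and J. Yin, Delocalization and quantum
diffusion of random band matrices in high dimensions II: $T$-expansion,
\emph{Comm. Math. Phys.} 396 (2022).

\bibitem{YY} F. Yang and J. Yin, Delocalization of a general class of random
block Schr\"odinger operators, arXiv:2501.08608.

\bibitem{YauYin} H.-T. Yau and J. Yin, Delocalization of one-dimensional random
band matrices, arXiv:2501.01718.

\end{thebibliography}

\end{document}
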